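# The classification of compact closed bicategories of spans

Claude

*Autonomous unpublished manuscript*

**Abstract.** Stay proved that spans in a 2-category with finite products and weak pullbacks form a compact closed bicategory under the cartesian product. Haugseng extended this to ∞-categories and to spans with local systems. We determine *all* compact closed structures on spans in an arbitrary ∞-category with pullbacks. Each is, in a unique way, a cartesian structure twisted by a presheaf of Picard ∞-groupoids. We also classify the $E_n$-monoidal structures with duals for every finite $n$, which covers the monoidal, braided and sylleptic cases. When there is a terminal object, duals exist if and only if one explicit morphism is invertible.

## 1. Introduction

"Category" means ∞-category, so ordinary categories and (2,1)-categories are included. For a category $C$ with pullbacks, $\mathbf S(C)$ denotes the (∞,2)-category of objects of $C$, spans, and maps of spans. For ordinary $C$ this is the usual bicategory of spans.

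A monoidal (∞,2)-category is *rigid* if every object has a left and a right dual. A symmetric monoidal one is *compact closed* if it is rigid. For bicategories this agrees with Stay's definition. Symmetric monoidal bicategories are the $E_\infty$-monoids in bicategories (Stenzel [Sten]), and duality data can always be chosen to satisfy the swallowtail law (Pstrągowski [P]).

### Previous results

* Building on Hoffnung [Ho], Stay [Sta] proved that the bicategory of spans in a 2-category with finite products and iso-comma objects is compact closed under $\times$.
* Haugseng [Ha, Cor. 12.5] proved that, for any category with finite limits, the (∞,n)-category of iterated spans has duals under $\times$. The case $n=\infty$ is developed in [GHS] and [HN].
* Haugseng proved the same for spans in an ∞-topos with local systems in an internal symmetric monoidal (∞,n)-category with duals. This covers slices over grouplike commutative monoids, as used in [CHS]. His adjoints for spans [Ha, Lemma 12.3] also give duals for spans between endo-spans.

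These are sufficient conditions for particular tensor products. More generally, every tensor product preserving pullbacks induces a monoidal structure on spans [EH, Cor. 2.6.6], but that structure need not be rigid. I know of no earlier characterization of the rigid ones. The papers [LWW] and [Wa] answer a different question, namely which bicategories are bicategories of spans.

### New results

Let $D$ have finite limits, and let $G$ be a presheaf of $E_\infty$-monoids in spaces on $D$. Its category of elements $D_{/G}$ has objects $(A,x)$ with $x\in G(A)$. It has pullbacks and a symmetric tensor product
$$(A,x)\otimes(A',x')=(A\times A',\ x|_{A\times A'}+x'|_{A\times A'}).$$

Let $\mathcal G$ be the category of pairs $(D,G)$ for which every $G(A)$ is grouplike, that is, a Picard ∞-groupoid. A morphism consists of a finite-limit-preserving functor $F:D\to D'$ and a map $G\to G'F^{\rm op}$.

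**Theorem A.** *The functor $(D,G)\mapsto\mathbf S(D_{/G})$ from $\mathcal G$ to symmetric monoidal (∞,2)-categories is fully faithful. Its essential image consists of all compact closed (∞,2)-categories whose underlying (∞,2)-category is equivalent to $\mathbf S(C)$ for some category $C$ with pullbacks.*

Stay's theorem comes from the case where $G=0$ and $D$ is a (2,1)-category; see §7.

For the non-symmetric cases, let $B$ be a category with pullbacks and a chosen object $b$. Put $\Omega B=\mathbf S(B)(b,b)$. This category has pullbacks, is pointed by $\mathrm{id}_b$, and is monoidal under composition. Iterating gives an $E_n$-monoidal category $\Omega^nB$.

Let $\mathcal P_n$ be the category of pairs $(B,b)$ such that $\mathrm{Map}(x,b)$ is $(n-2)$-connected for every $x\in B$. For $n=1$ this means nonempty. Morphisms are pointed functors preserving pullbacks.

**Theorem B.** *Let $1\le n<\infty$. The functor $(B,b)\mapsto\mathbf S(\Omega^nB)$ from $\mathcal P_n$ to $E_n$-monoidal (∞,2)-categories is fully faithful. Its essential image consists of all the rigid ones whose underlying (∞,2)-category is equivalent to $\mathbf S(C)$ for some category $C$ with pullbacks.*

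For ∞-groupoids, Theorem B is the recognition principle for $n$-fold loop spaces [May]. For $n=1$ and ordinary categories in which all morphisms are monic, $\Omega$ is Leech's construction of inverse monoids [Le].

Every monoidal structure on $\mathbf S(C)$ restricts to one on $C$ (Proposition 2.1), so the following statement makes sense.

**Theorem C.** *Let $C$ have pullbacks, and give $\mathbf S(C)$ any monoidal structure, with unit $I$.*

1. *An object has a left dual if and only if it has a right dual. If $X$ is dualizable and $C$ has a morphism $X'\to X$, then $X'$ is dualizable.*
2. *Suppose $C$ has a terminal object $T$, and let $m:T\otimes T\to T$ be the unique morphism. Then $\mathbf S(C)$ is rigid if and only if*
$$(m\otimes T,\ T\otimes m):\ T\otimes T\otimes T\longrightarrow (T\otimes T)\times(T\otimes T)$$
*is invertible.*
3. *If the structure is symmetric, the full subcategory of $C$ on the dualizable objects is symmetric monoidally equivalent to $D_{/G}$ for an essentially unique $(D,G)\in\mathcal G$, and $D\simeq C_{/I}$.*

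The rigidity of the examples $\mathbf S(D_{/G})$ and $\mathbf S(\Omega B)$ is essentially Haugseng's; we include the short proofs. What is new is that there are no other examples, that the classifying data are unique, that they also classify monoidal functors, and Theorem C.

## 2. Preliminaries

We use [HTT] and [HA] for foundations. "Small" refers to a universe large enough to contain the examples. Let $\mathrm{Pb}$ be the category of small categories with pullbacks and functors preserving pullbacks. Its limits are computed in $\mathrm{Cat}$.

**(F1)** A functor $p:M\to N$ is a *right fibration* if every $M_{/m}\to N_{/pm}$ is an equivalence. Equivalently, $M^{[1]}\to N^{[1]}\times_NM$ is an equivalence. We use the following standard properties.

* Right fibrations are stable under composition and base change. If $g$ and $gf$ are right fibrations, so is $f$.
* They are conservative and create pullbacks. Their fibres are spaces, and every morphism of the total category is cartesian.
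* A map of right fibrations over a fixed base is an equivalence if it is one on fibres.
* A right fibration with empty or contractible fibres is the inclusion of a *sieve*: a full subcategory containing every object that maps to one of its objects.

**(F2)** In a category with pullbacks, $f:X\to Y$ is invertible if and only if base change $f^*:C_{/Y}\to C_{/X}$ is an equivalence. Indeed, the left adjoint of an equivalence preserves the terminal object.

We use the following facts about spans; see [Ha], [Mac], [Stef] and [EH, §2].

**(S1)** The functor $\mathbf S$ from $\mathrm{Pb}$ to (∞,2)-categories preserves finite products. Its hom-categories are $\mathbf S(X,Y)=C_{/X}\times_CC_{/Y}$, and composition is by pullback. In particular, the apex functor $\mathbf S(X,Y)\to C$ is a right fibration.

**(S2)** The functor $C\to\mathbf S(C)$ is an equivalence on spaces of objects. It identifies $\mathrm{Map}_C(X,Y)$ with the full subcategory of spans whose left leg is invertible. A span is invertible if and only if both legs are.

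We regard a morphism $f$ of $C$ as a span, and write $\dagger$ for reversal of spans. Then $f\dashv f^\dagger$.

**(S3)** For any (∞,2)-category $\mathbf K$, restriction identifies the space of 2-functors $\mathbf S(C)\to\mathbf K$ with the space of functors $C\to\mathbf K$ that send morphisms to left adjoints and pullbacks to Beck–Chevalley squares.

The next result is probably known to experts. For ordinary categories, the first step of its proof is in [CKS].

**Proposition 2.1.** *The functor $\mathbf S$ is fully faithful. Hence, for $1\le n\le\infty$, it identifies $E_n$-monoids in $\mathrm{Pb}$ with the $E_n$-monoidal (∞,2)-categories whose underlying (∞,2)-category is of the form $\mathbf S(C)$.*

*Proof.* Suppose $X\xleftarrow{a}A\to Y$ has a right adjoint $Y\leftarrow A'\to X$. The unit is a map $X\to A\times_YA'$. Its first component $s:X\to A$ satisfies $as\simeq\mathrm{id}$.

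One triangle identity says that a composite $A\to A\times_YA'\times_XA\to A$ is the identity. The first map is the base change of the unit along $a$, and the second is the first projection. Thus $sa\simeq\mathrm{id}$, and $a$ is invertible.

So for $C'\in\mathrm{Pb}$, the left adjoints in $\mathbf S(C')$ form exactly the subcategory $C'$. The Beck–Chevalley cell of a commutative square in $C'$ is its comparison map to the pullback. By (S3), the 2-functors $\mathbf S(C)\to\mathbf S(C')$ therefore correspond to the functors $C\to C'$ preserving pullbacks. The last assertion follows from (S1). ∎

Let $\mathcal R_n$ be the full subcategory of $E_n$-monoids $C$ in $\mathrm{Pb}$ for which $\mathbf S(C)$ is rigid. Theorems A and B now say that $\mathcal G\simeq\mathcal R_\infty$ and $\mathcal P_n\simeq\mathcal R_n$.

## 3. Dualizable objects

Let $C$ be a monoid in $\mathrm{Pb}$. For objects, we write $XY$ for $X\otimes Y$. Juxtaposition of morphisms always means composition. Since $\otimes:C\times C\to C$ preserves pullbacks, we have:

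**(P1)** Tensoring with a fixed object, on either side, preserves pullbacks.

**(P2)** For any $X'\to X$ and $Y'\to Y$, the map $X'Y'\to X'Y\times_{XY}XY'$ is invertible.

Equations between spans are read in the homotopy category of $\mathbf S(C)$, which is an ordinary monoidal category. For spans $\eta:I\to XY$ and $\varepsilon:YX\to I$, the *zigzags* are
$$z=(X\otimes\varepsilon)(\eta\otimes X),\qquad w=(\varepsilon\otimes Y)(Y\otimes\eta).$$
Call $\eta$ a *coevaluation* if, for some $\varepsilon$, both zigzags are identities. In that case $\varepsilon^\dagger:I\to YX$ is also a coevaluation, with evaluation $\eta^\dagger$. So left and right dualizability agree.

**Lemma 3.1.** *If $z$ and $w$ are invertible, then $\eta$ is a coevaluation.*

*Proof.* We have $\varepsilon(Y\otimes z)=\varepsilon(w\otimes X)$, since both equal $(\varepsilon\otimes\varepsilon)(Y\otimes\eta\otimes X)$. Hence $\varepsilon(Y\otimes z^{-1})=\varepsilon(w^{-1}\otimes X)$. With this span in place of $\varepsilon$, the zigzags are $zz^{-1}$ and $ww^{-1}$. ∎

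A morphism $s:W\to XZ$ of $C$ has two *coordinate functors*:
$$\lambda_s:C_{/X}\to C_{/W},\quad X'\mapsto W\times_{XZ}X'Z,$$
$$\rho_s:C_{/Z}\to C_{/W},\quad Z'\mapsto W\times_{XZ}XZ'.$$
If $\otimes$ is the cartesian product, these are base change along the two components of $s$.

**Lemma 3.2.** *Suppose maps $W'\to W$, $X'\to X$ and $Z'\to Z$ form a commutative square from $s':W'\to X'Z'$ to $s:W\to XZ$. Let $a_1:W'\to\lambda_sX'$ and $a_2:W'\to\rho_sZ'$ be the induced maps. If $\lambda_s$ is an equivalence, then $\lambda_{s'}$ is an equivalence if and only if $a_1$ is invertible. The same holds for $\rho$ and $a_2$.*

*Proof.* For $X''\to X'$, property (P2) gives natural equivalences
$$\lambda_{s'}X''\simeq W'\times_{X'Z}X''Z\simeq W'\times_{\lambda_sX'}\lambda_sX''.$$
So $\lambda_{s'}$ is the equivalence $C_{/X'}\to C_{/\lambda_sX'}$ induced by $\lambda_s$, followed by $a_1^*$. Apply (F2). The other case is symmetric. ∎

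A coevaluation $\eta:I\to XY$ gives the usual equivalences of hom-categories
$$\mu:\mathbf S(YW,Z)\to\mathbf S(W,XZ),\quad k\mapsto(X\otimes k)(\eta\otimes W),$$
$$\nu:\mathbf S(WX,Z)\to\mathbf S(W,ZY),\quad k\mapsto(k\otimes Y)(W\otimes\eta).$$

**Lemma 3.3.** *If $\eta=(I\xleftarrow{u}U\xrightarrow{c}XY)$ is a coevaluation, then $\lambda_c$ and $\rho_c$ are equivalences. More generally, $\rho_{c\otimes W}:C_{/YW}\to C_{/UW}$ is an equivalence for every $W$.*

*Proof.* Take $Z=YW$. Then $\mu$ sends $\mathrm{id}_{YW}$ to $\eta\otimes W$, so it induces an equivalence between the slices over these two spans. By (S1), these slices are $C_{/YW}$ and $C_{/UW}$.

An object $N\to YW$ corresponds to the span $YW\leftarrow N\to YW$. Its image under $\mu$ has apex $UW\times_{XYW}XN$. So the induced equivalence is $\rho_{c\otimes W}$. For $\lambda_c$, use $\nu$ in the same way. ∎

Let $E$ be the category of tuples $e=(X,Y,\ I\leftarrow U\xrightarrow{c}XY)$. Formally,
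$$E=C_{/I}\times_CC^{[1]}\times_C(C\times C).\tag{1}$$
Let $E^0\subset E$ be the full subcategory on the tuples whose span is a coevaluation.

**Lemma 3.4.** *Let $e'\to e$ be a morphism of $E$ with $e\in E^0$. Then $e'\in E^0$ if and only if both $a_1:U'\to\lambda_cX'$ and $a_2:U'\to\rho_cY'$ are invertible.*

*Proof.* Necessity follows from Lemmas 3.2 and 3.3.

For sufficiency, let $f:X'\to X$ and $g:Y'\to Y$ be the components of the morphism. Let $\eta,\eta'$ be the spans of $e,e'$, and let $\varepsilon$ be an evaluation for $\eta$. Invertibility of $a_1$ and $a_2$ gives
$$(X'\otimes g)\eta'=(f^\dagger\otimes Y)\eta,\qquad (f\otimes Y')\eta'=(X\otimes g^\dagger)\eta.\tag{2}$$
Hence $(ff^\dagger\otimes Y)\eta=(f\otimes g)\eta'=(X\otimes gg^\dagger)\eta$. Thus $ff^\dagger$ and $gg^\dagger$ are dual morphisms, so
$$\varepsilon(Y\otimes ff^\dagger)=\varepsilon(gg^\dagger\otimes X).\tag{3}$$

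Write $\varepsilon(Y\otimes f)=(YX'\leftarrow V_1\to I)$ and $\varepsilon(g\otimes X)=(Y'X\leftarrow V_2\to I)$. Equation (3) supplies an equivalence $V_1\simeq V_2$ compatible with the maps to $YX$ and to $I$. By (P2), we obtain a map $V_1\to Y'X'$. The span $\varepsilon'=(Y'X'\leftarrow V_1\to I)$ satisfies
$$\varepsilon'(g^\dagger\otimes X')=\varepsilon(Y\otimes f),\qquad\varepsilon'(Y'\otimes f^\dagger)=\varepsilon(g\otimes X).\tag{4}$$

Let $z,w$ be the zigzags of $(\eta',\varepsilon')$. By (2), (4) and the zigzag identities for $(\eta,\varepsilon)$,
$$\begin{aligned}
fz&=\big(X\otimes\varepsilon'(g^\dagger\otimes X')\big)(\eta\otimes X')=\big(X\otimes\varepsilon(Y\otimes f)\big)(\eta\otimes X')=f,\\
zf^\dagger&=(X'\otimes\varepsilon)\big((X'\otimes g)\eta'\otimes X\big)=(X'\otimes\varepsilon)\big((f^\dagger\otimes Y)\eta\otimes X\big)=f^\dagger.
\end{aligned}$$
The spans $fz$ and $z$ have the same left leg, so that leg is invertible. The spans $zf^\dagger$ and $z$ have the same right leg, so that leg is invertible too.

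The mirror-image computation gives $gw=g$ and $wg^\dagger=g^\dagger$, so $w$ is also invertible. Apply Lemma 3.1. ∎

**Proposition 3.5.** *The functors $E^0\to C$ given by $e\mapsto X$ and $e\mapsto Y$ are fully faithful right fibrations. The image of each is the full subcategory of dualizable objects. The functor $E^0\to C_{/I}$, $e\mapsto U$, is a right fibration.*

*Proof.* Fix $e\in E^0$. By (1), $E_{/e}$ is the comma category of tuples
$$X'\in C_{/X},\quad Y'\in C_{/Y},\quad U'\in C_{/U},\quad U'\to c^*(X'Y')\text{ over }U.$$
By (P2), $c^*(X'Y')\simeq\lambda_cX'\times_U\rho_cY'$. Since $\lambda_c$ and $\rho_c$ are equivalences, $E_{/e}$ is the category of all diagrams of shape $\bullet\leftarrow\bullet\to\bullet$ in $C_{/U}$. The two arrows are $a_1$ and $a_2$.

By Lemma 3.4, $E^0_{/e}$ consists of the diagrams in which both arrows are invertible. Evaluation of such diagrams at any vertex is an equivalence. Hence $E^0_{/e}$ maps by equivalences to $C_{/X}$, $C_{/Y}$ and $C_{/U}$. So all three functors are right fibrations.

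By (S2), the fibre of the first functor over $X$ is the space of pairs consisting of an object $Y$ of $\mathbf S(C)$ and a coevaluation $\eta:I\to XY$. Each such pair corepresents $Z\mapsto\mathbf S(I,XZ)^\simeq$ on the underlying category of $\mathbf S(C)$. So the fibre is empty or contractible. The same argument applies to the second functor. ∎

This proves Theorem C(1).

## 4. Proof of Theorem C(2)

The unique maps $m:TT\to T$ and $i:I\to T$ make $T$ a monoid. The span $m^\dagger m$ is the product span $TT\leftarrow TT\times TT\to TT$. So the condition in the theorem is equivalent to the Frobenius law
$$(m\otimes T)(T\otimes m^\dagger)=m^\dagger m.\tag{5}$$

Assume (5), and put $\eta=m^\dagger i$ and $\varepsilon=i^\dagger m$. Then
$$w=(i^\dagger\otimes T)(m\otimes T)(T\otimes m^\dagger)(T\otimes i)=\big(m(i\otimes T)\big)^\dagger\, m(T\otimes i)=\mathrm{id}.$$
Also $z=w^\dagger=\mathrm{id}$. So $T$ is dualizable, and by Theorem C(1) so is every object.

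Conversely, assume $\mathbf S(C)$ is rigid. Both functors $E^0\to C$ in Proposition 3.5 are then equivalences. The terminal object of $E^0$ therefore provides a coevaluation $\eta:I\to TT$.

The equivalence $\nu:\mathbf S(TT,T)\to\mathbf S(T,TT)$ sends the terminal object $m$ to the terminal object $m^\dagger$. That is, $m^\dagger=(m\otimes T)(T\otimes\eta)$. By associativity,
$$\begin{aligned}
(m\otimes T)(T\otimes m^\dagger)&=\big(m(T\otimes m)\otimes T\big)(TT\otimes\eta)\\
&=\big(m(m\otimes T)\otimes T\big)(TT\otimes\eta)\\
&=(m\otimes T)(T\otimes\eta)\,m=m^\dagger m.
\end{aligned}$$
This is (5). ∎

## 5. Proof of Theorem A

Let $D$ have finite limits, with its cartesian monoidal structure. By monoidal straightening [R], symmetric monoidal functors $p:C\to D$ that are right fibrations correspond to lax symmetric monoidal functors from $D^{\rm op}$ to spaces. Since $D^{\rm op}$ is cocartesian, these are the presheaves $G$ of $E_\infty$-monoids [HA, 2.4.3.18]. Under this correspondence $C=D_{/G}$.

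Since $p$ creates pullbacks, it is a morphism of $E_\infty$-monoids in $\mathrm{Pb}$. We thus regard $\mathcal G$ as a full subcategory of the arrow category of such monoids.

**Lemma 5.1.** *An object $(A,x)$ is dualizable in $\mathbf S(D_{/G})$ if and only if $x$ is invertible in $\pi_0G(A)$.*

*Proof.* Suppose $x+y\simeq0$. The diagonal of $A$ lifts to maps from $(A,0)$ to $(A,x)\otimes(A,y)$ and to $(A,y)\otimes(A,x)$. Together with $(A,0)\to I$, these define spans $\eta$ and $\varepsilon$.

The pullback of $\Delta\times A$ and $A\times\Delta$ in $D$ is $A$, mapped in diagonally. So the images under $p$ of the two zigzags have invertible legs. Since $p$ is conservative, Lemma 3.1 applies.

Conversely, let $I\leftarrow U\to(A,x)\otimes(A',y)$ be a coevaluation. Its image under $p$ is a coevaluation in $\mathbf S(D)$. By Lemma 3.3 and (F2), the map $pU\to A$ is invertible. Identify $pU$ with $A$. The element of $G(A)$ carried by $U$ is $0$, because $U$ maps to $I$. It is also $x+y|_A$. Hence $x$ is invertible. ∎

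Thus $\mathcal G$ is the category of arrows $p:C\to D$ in $\mathcal R_\infty$ such that $D$ is cartesian and $p$ is a right fibration. We must show that the source functor $\mathcal G\to\mathcal R_\infty$ is an equivalence.

By (P2), an $E_\infty$-monoid in $\mathrm{Pb}$ is cartesian if and only if its unit is terminal. So $LC=C_{/I}$ is cartesian. By Lemma 5.1 with $G=0$, this defines an endofunctor $L$ of $\mathcal R_\infty$.

Let $C\in\mathcal R_\infty$. The functor $\otimes:C\times C\to C$ is symmetric monoidal. So (1) is a limit of symmetric monoidal categories, naturally in $C$. The tensor product of $e$ and $e'$ has span
$$I\leftarrow UU'\to XYX'Y'\simeq(XX')(YY').$$
If $e,e'\in E^0$, this is the usual coevaluation of a tensor product. The unit also lies in $E^0$. Hence $E^0$ is a symmetric monoidal subcategory. It is natural in $C$, since morphisms of $\mathcal R_\infty$ preserve coevaluations.

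By Proposition 3.5, $e\mapsto X$ is an equivalence $E^0\to C$. We obtain a natural symmetric monoidal right fibration
$$\sigma_C:C\simeq E^0\longrightarrow C_{/I}=LC.$$

Because $\sigma_C$ is a right fibration preserving the unit, $L\sigma_C$ is an equivalence. Because $\sigma_{LC}$ is a right fibration preserving the terminal object, it is an equivalence too. By [HTT, 5.2.7.4], $L$ is therefore a reflection onto the cartesian objects, with unit $\sigma$.

For every $p:C\to D$ in $\mathcal G$, the functor $Lp$ is an equivalence, so $p$ exhibits $D$ as the reflection of $C$. Thus $\mathcal G$ is exactly the category of reflection arrows. Every $C$ is the source of one. For two of them,
$$\mathrm{Map}(p,p')=\mathrm{Map}(C,C')\times_{\mathrm{Map}(C,D')}\mathrm{Map}(D,D')\simeq\mathrm{Map}(C,C').$$
This proves Theorem A. ∎

*Proof of Theorem C(3).* The dualizable objects form a sieve $C^d\subset C$ that contains $I$ and is closed under tensor products and duals. Because it is a sieve, $C^d$ has pullbacks, $\mathbf S(C^d)$ is full in $\mathbf S(C)$, and $C^d_{/I}=C_{/I}$. So $C^d\in\mathcal R_\infty$, and Theorem A applies. ∎

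## 6. Proof of Theorem B

### 6.1 The loop functor

Endomorphisms of an object in an (∞,2)-category form a monoidal category, functorially in the pointed (∞,2)-category [GH]. Pullbacks in $\Omega B$ are computed on apexes, and composition preserves them because limits commute with limits. So $\Omega$ is a functor from pointed objects of $\mathrm{Pb}$ to monoids in $\mathrm{Pb}$.

**Lemma 6.1.** *$\Omega B$ lies in $\mathcal R_1$.*

*Proof.* Write an endo-span as $X=(x;l,r)$, with the legs ordered so that $XX'$ has apex $x\times_{r,l'}x'$. Put $Y=(x;r,l)$. The diagonals define spans
$$I\leftarrow(x;l,l)\to XY,\qquad YX\leftarrow(x;r,r)\to I.$$
The apex of the zigzag $z$ is the pullback of
$$x\times_{l,l}x\xrightarrow{\Delta\times1}x\times_{r,r}x\times_{l,l}x\xleftarrow{1\times\Delta}x\times_{r,r}x.$$

The first map is the base change of $\Delta:x\to x\times_{r,r}x$ along $\mathrm{pr}_{12}$. The second is a section of $\mathrm{pr}_{12}$. So the pullback is $x$, mapping diagonally to $x\times_{r,r}x$, and the right leg of $z$ is invertible. By symmetry, so are its left leg and both legs of $w$. Apply Lemma 3.1. ∎

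**Lemma 6.2.** *The category $\mathcal P_1$ has finite limits, and $\Omega:\mathcal P_1\to\mathcal R_1$ preserves them and is conservative.*

*Proof.* The construction $\Omega B=B_{/b}\times_BB_{/b}$ preserves limits of pointed categories with pullbacks. Passing to the sieve of objects that map to $b$ is a coreflection onto $\mathcal P_1$, and it does not change $\Omega B$. This proves the assertions about limits.

Let $F:B\to B'$ be a morphism of $\mathcal P_1$ with $\Omega F$ invertible. Slicing over the units gives $B_{/b}\simeq B'_{/b'}$. Since every object maps to the base point, $F$ is an essentially surjective right fibration.

The fibre of $\Omega B\to B_{/b}$ over $x\to b$ is $\mathrm{Map}(x,b)$. Hence $\mathrm{Map}(x,b)\to\mathrm{Map}(Fx,b')$ is an equivalence for every $x$. For any $y$, choose a morphism $y\to b$. It is $F$-cartesian, so $\mathrm{Map}(x,y)\to\mathrm{Map}(Fx,Fy)$ is a base change of that equivalence. Thus $F$ is fully faithful. ∎

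### 6.2 Delooping

**Proposition 6.3.** *For each $C\in\mathcal R_1$ there are $B_C\in\mathcal P_1$ and a monoidal equivalence $\Psi_C:\Omega B_C\to C$ with the following properties.*

1. *For $F:C\to C'$ in $\mathcal R_1$, there are a morphism $\pi:B_F\to B_{C'}$ in $\mathcal P_1$ and a monoidal equivalence $\Psi_F:\Omega B_F\to C$ such that $\Psi_{C'}\circ\Omega\pi\simeq F\circ\Psi_F$.*
2. *If $C=\Omega B'$ with $B'\in\mathcal P_1$, there is an equivalence $j:B'\to B_C$ in $\mathcal P_1$ such that $\Psi_C\circ\Omega j\simeq\mathrm{id}$.*

*Proof.* We construct $B_C$ and $B_F$ together. Let $J$ be $[0]$ or $[1]$, and let $C_\bullet:J\to\mathcal R_1$ be the object $C$ or the morphism $F$, respectively.

Let $\mathbf K$ be the (∞,2)-category of right $C_\bullet$-modules in $\mathrm{Fun}(J,\mathrm{Cat})$. An object consists of right $C_i$-module categories $M_i$ and, if $J=[1]$, a transition functor $M_0\to M_1$ that is linear over $F$. We call the functors $-\otimes Q$ and the transition functor the *operations*. Let $b=C_\bullet$ be the free module.

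A *universal arrow* for a functor $f:M\to N$ is a terminal object $(m,fm\to n)$ of some $M\times_NN_{/n}$. We use three standard facts about modules.

* **(K1)** Pullbacks, cotensors with $[1]$, and invertibility of 2-cells in $\mathbf K$ are determined levelwise.
* **(K2)** Left multiplication is a monoidal equivalence $C_0\simeq\mathbf K(b,b)$, with inverse given by evaluation at $I$.
* **(K3)** A morphism $f$ has a right adjoint $f^R$ in $\mathbf K$ if and only if all universal arrows exist levelwise and the operations preserve them. This is doctrinal adjunction; see [HA, §7.3.2].

Call a morphism of $\mathbf K$ *étale* if it is levelwise a right fibration and has a right adjoint in $\mathbf K$. Étale morphisms are closed under composition. Let $B$ be the category whose objects are the modules admitting an étale morphism to $b$, and whose morphisms are the étale morphisms.

For $M\in B$, each $M_i$ has pullbacks and the operations preserve them, by (F1) and (P1). Until Step 4 is complete, we allow $B$ to lie in a larger universe.

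**Step 1: $B$ has pullbacks, and they are Beck–Chevalley squares in $\mathbf K$.**

We first prove a cancellation property. Let $f:M\to N$ be a morphism of $\mathbf K$ with $N\in B$, and suppose that $g:N\to N'$ and $h=gf$ are étale. We claim that $f$ is étale. It is levelwise a right fibration by (F1).

Given an object $n$ at some level of $N$, put $m_0=h^Rgn$. The counit induces $fm_0\to g^Rgn$. For every $m$, the resulting map
$$\mathrm{Map}(m,m_0)\to\mathrm{Map}(fm,g^Rgn)$$
is an equivalence, since both sides are $\mathrm{Map}(hm,gn)$.

Put $n_1=fm_0\times_{g^Rgn}n$, and lift $n_1\to fm_0$ along $f$ to $m_1\to m_0$. Then
$$\mathrm{Map}(m,m_1)\simeq\mathrm{Map}(m,m_0)\times_{\mathrm{Map}(fm,g^Rgn)}\mathrm{Map}(fm,n)\simeq\mathrm{Map}(fm,n).$$
So $fm_1=n_1\to n$ is universal. The operations preserve each step of this construction, so $f$ is étale.

Now let $f:M\to N$ and $g:N'\to N$ be morphisms of $B$. Let $f':P\to N'$ be the base change of $f$ in $\mathbf K$. Since $g$ is a right fibration, at each level we have
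$$P\times_{N'}N'_{/n'}\simeq M\times_NN_{/gn'}.$$
Thus universal arrows for $f'$ exist, and they are exactly the arrows whose images are universal for $f$. This shows both that $f'$ is étale and that the square is Beck–Chevalley. The other projection is étale by symmetry. By cancellation, $P$ is a pullback in $B$.

By (S3), the inclusion $B\to\mathbf K$ extends to a 2-functor $\Psi:\mathbf S(B)\to\mathbf K$. On endomorphisms of $b$, it gives a monoidal functor
$$\Psi:\Omega B\to\mathbf K(b,b)\simeq C_0,\qquad(b\xleftarrow{p}M\xrightarrow{q}b)\mapsto qp^R.$$

**Step 2: every 2-cell $\alpha:p'\Rightarrow p$ between étale morphisms $M\to b$ is invertible.**

Work at one level. Call a morphism of $M$ *good* if the naturality square of $\alpha$ at it is a pullback. Base changes of good morphisms are good, since $p$ and $p'$ preserve pullbacks.

By (K2), the 2-cell $\alpha p^R$ is given by tensoring on the left with a morphism. Its naturality squares are pullbacks by (P2). So every morphism in the image of $p^R$ is good.

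Every morphism $k$ of $M$ is $p$-cartesian. By adjunction, this says that the unit exhibits $k$ as a base change of $p^Rp(k)$. Hence all morphisms are good.

It follows that $p'_{/m}\simeq\alpha_m^*\circ p_{/m}$ for every object $m$. Both $p'_{/m}$ and $p_{/m}$ are equivalences, so $\alpha_m$ is invertible by (F2).

**Step 3: $\Psi:\Omega B\to C_0$ is fully faithful.**

Take endo-spans $(p,q)$ and $(p',q')$ of $b$, with apexes $M$ and $M'$. Let $\mathbf L$ be either $\mathbf S(B)$ or $\mathbf K$. In both cases,
$$q'\circ-:\mathbf L(M,M')\to\mathbf L(M,b)$$
is a right fibration. For $\mathbf S(B)$ this follows from (S1). For $\mathbf K$ it follows from (K1) and the description of right fibrations by cotensors in (F1).

By adjunction,
$$\mathrm{Map}(qp^R,q'p'^R)\simeq\mathrm{Map}(q,\ q'p'^Rp).$$
The right fibration gives a map from this space to the space of lifts $(r:M\to M',\ q'r\simeq q)$. Its fibre over $r$ is
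$$\mathrm{Map}(r,p'^Rp)\simeq\mathrm{Map}(p'r,p).$$
This description is compatible with the 2-functor $\Psi$. So it suffices to compare the bases and the fibres.

For both choices of $\mathbf L$, the base is the space of lifts in $B$. For $\mathbf S(B)$, the equation $q'r\simeq q$ forces the left leg of $r$ to be invertible. For $\mathbf K$, it forces $r$ to be étale, by cancellation.

For both choices, the fibre is the space of paths from $p'r$ to $p$ in $\mathrm{Map}_B(M,b)$. For $\mathbf S(B)$ this is (S2), and for $\mathbf K$ it is Step 2.

**Step 4: $\Psi:\Omega B\to C_0$ is essentially surjective.**

Let $X\in C_0$, and choose a coevaluation $I\xleftarrow{u}U\xrightarrow{c}XY$. If $J=[1]$, use the same letters for its image in $C_1$, which is again a coevaluation. We work at one level at a time and write $C$ for $C_i$.

Call $s:W\to XZ$ *generic* if $\rho_s$ is an equivalence. The terminology, and the idea of factoring through generic maps, follow Weber [We].

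For a span $k=(YW\xleftarrow{t}Z'\xrightarrow{r}Z)$, we have
$$\mu(k)=\big(W\leftarrow W'\xrightarrow{s'}XZ'\xrightarrow{X\otimes r}XZ\big),$$
where $s'$ is the base change of $c\otimes W$ along $X\otimes t$. By Lemmas 3.3 and 3.2, both $c\otimes W$ and $s'$ are generic. By (P1), $\rho_{(X\otimes r)s'}\simeq\rho_{s'}\circ r^*$. So by (F2), the right leg of $\mu(k)$ is generic exactly when $r$ is invertible.

Let $\mathrm{Gen}(W,Z)$ be the space of spans from $W$ to $XZ$ with generic right leg. Since $\mu$ is an equivalence, we have shown that
$$\mathrm{Map}(Z,YW)\to\mathrm{Gen}(W,Z),\qquad t\mapsto\mu(t^\dagger)\tag{6}$$
is an equivalence. In particular, a morphism $s:W\to XZ$ is generic if and only if $s=\mu(t^\dagger)$ for some $t$. The operations preserve this condition.

The triples $(W,Z,s:W\to XZ)$ form a comma object in $\mathbf K$. By the preceding paragraph, the triples with $s$ generic form a full submodule $M$. Let $p,q:M\to b$ be the projections to $Z$ and to $W$, respectively.

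By Lemma 3.2, $M_{/s}$ consists of pairs $W'\in C_{/W}$, $Z'\in C_{/Z}$ with an equivalence $W'\simeq\rho_sZ'$. Since $\rho_s$ is an equivalence, $p$ and $q$ are right fibrations.

*Universal arrows for $q$.* Consider $c\otimes W\in M$ and the arrow $u\otimes W:UW\to W$. They induce a functor
$$M_{/c\otimes W}\to M\times_{q,C}C_{/W}.$$
Both sides are right fibrations over $C$ via $p$, and the map on fibres over $Z$ is (6). So the functor is an equivalence, and $u\otimes W$ is universal. The operations preserve these arrows, so $q$ is étale.

*Universal arrows for $p$.* Consider
$$\beta:M\times_{p,C}C_{/Z}\to C_{/XZ},\qquad(s:W\to XZ',\ r:Z'\to Z)\mapsto(X\otimes r)s.$$
This is a map of right fibrations over $C$, via $W$.

Fix $W$, and apply (6) over each $(Z',r)\in(C_{/Z})^\simeq$. This identifies $\mathbf S(YW,Z)^\simeq$ with the space of triples $(Z',r,h)$, where $h\in\mathrm{Gen}(W,Z')$. Under this identification, $\mu$ becomes $(Z',r,h)\mapsto(X\otimes r)h$. That map is therefore an equivalence onto $\mathbf S(W,XZ)^\simeq$.

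The spans $h$ and $(X\otimes r)h$ have the same left leg. Restricting to invertible left legs shows that $\beta$ is an equivalence on the fibres over $W$. So $\beta$ is an equivalence.

Hence universal arrows for $p$ exist, and they are the pairs $(s,r)$ for which $(X\otimes r)s$ is invertible. The operations preserve this condition, so $p$ is étale. Moreover $qp^R(I)\simeq X$. By (K2), $\Psi(p,q)\simeq X$.

Thus $\Psi:\Omega B\to C_0$ is an equivalence. In particular $B_{/b}$ is essentially small. Since $B$ is locally small and every object maps to $b$, the category $B$ is essentially small and lies in $\mathcal P_1$. This constructs $B_C$ and $B_F$.

**Step 5: the two compatibilities.**

For (1), restriction to level $1$ is a 2-functor on modules. It preserves étale morphisms, pullbacks and the free module, so it gives $\pi:B_F\to B_{C'}$. On endomorphisms of the free module it induces $F$, by (K2). It commutes with the 2-functors $\Psi$, by the uniqueness in (S3).

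For (2), let $b'$ be the base point of $B'$. The representable 2-functor $\mathbf S(B')(b',-)$ lifts to $H:\mathbf S(B')\to\mathbf K$, with $C=\Omega B'$ acting by precomposition. It sends $b'$ to $b$ and induces the identity of $C$ on endomorphisms, by the enriched Yoneda lemma [Hi].

We have $H(x)=B'_{/b'}\times_{B'}B'_{/x}$. So $H$ sends morphisms of $B'$ to right fibrations and preserves their pullbacks. Also $H(f)$ has the right adjoint $H(f^\dagger)$. Since every object of $B'$ maps to $b'$, the functor $H$ restricts to a morphism $j:B'\to B_C$ of $\mathcal P_1$.

By (S3), $\Psi\circ\mathbf S(j)\simeq H$. Hence $\Psi_C\circ\Omega j\simeq\mathrm{id}$, and $j$ is an equivalence by Lemma 6.2. ∎

### 6.3 Conclusion of the proof

We use a standard approximation argument; compare [Ci, §7.6].

**Lemma 6.4.** *Let $\mathcal A$ have finite limits, and let $\Phi:\mathcal A\to\mathcal A'$ be a conservative functor preserving them. If every $\mathcal A_{/x}\to\mathcal A'_{/\Phi x}$ is essentially surjective, then $\Phi$ is an equivalence.*

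*Proof.* Taking $x$ terminal shows that $\Phi$ is essentially surjective.

Given $v:\Phi x\to\Phi y$, lift its graph $\Phi x\to\Phi(x\times y)$ to a morphism $z\to x\times y$. By conservativity, $z\to x$ is invertible, so $v$ is in the image of $\Phi$. Thus $\Phi$ is surjective on $\pi_0$ of mapping spaces.

The hypotheses pass to the induced functors on slices. The space of paths between $f,g:x\to y$ is the space of maps from $(f,g)$ to the diagonal in $\mathcal A_{/y\times y}$. By induction, $\Phi$ is surjective on $\pi_0$ of all iterated path spaces of mapping spaces. Hence it is fully faithful. ∎

By Lemma 6.2 and Proposition 6.3, the functor $\Omega:\mathcal P_1\to\mathcal R_1$ satisfies these hypotheses: a morphism $F:C\to\Omega B'$ lifts to $j^{-1}\pi:B_F\to B'$. This proves Theorem B for $n=1$.

For the induction, note that the space of maps from $(x;l,r)$ to the unit of $\Omega B$ is the space of paths from $l$ to $r$ in $\mathrm{Map}(x,b)$. So $B\in\mathcal P_{n+1}$ if and only if $B\in\mathcal P_1$ and $\Omega B\in\mathcal P_n$. Iterating,
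$$B\in\mathcal P_{n+1}\iff B\in\mathcal P_n\ \text{ and }\ \Omega^nB\in\mathcal P_1.\tag{7}$$

Dunn additivity [HA, 5.1.2.2] identifies $E_{n+1}$-monoids with $E_n$-monoids in monoids. With the case $n=1$, it shows that $\Omega$ induces an equivalence
$$\mathrm{Mon}_{E_n}(\mathcal P_1)\simeq\mathrm{Mon}_{E_n}(\mathcal R_1)\simeq\mathcal R_{n+1}.$$

The left side is the category of $E_n$-monoids in $\mathrm{Pb}$ in which every object maps to the unit. By Theorem C(1), it is a full subcategory of $\mathcal R_n$. By induction, $\Omega^n:\mathcal P_n\to\mathcal R_n$ is an equivalence. By (7), this subcategory corresponds to $\mathcal P_{n+1}$. Hence $\Omega^{n+1}:\mathcal P_{n+1}\to\mathcal R_{n+1}$ is an equivalence. ∎

## 7. Consequences for bicategories

**Stay's theorem.** Take a 2-category with finite products and iso-comma objects, and discard its non-invertible 2-cells. The result is a (2,1)-category $C$ with finite limits. Stay's bicategory is obtained from $\mathbf S(C)$ by replacing each hom-category with its homotopy category.

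This truncation preserves products, and hence symmetric monoidal structures and duals. So Theorem A with $G=0$, together with [Sten] and [P], gives Stay's theorem. Theorems A and B classify structures before this truncation. For ordinary $C$ the truncation changes nothing.

**Corollary 7.1.** *Let $C$ have finite limits. Compact closed structures on $\mathbf S(C)$ correspond to presentations $C\simeq D_{/G}$, where $G$ is a grouplike $E_\infty$-monoid object in a finitely complete category $D$. If $C$ is ordinary, then $D$ is ordinary, $G$ is an abelian group object, and the unit $I$ is a subobject of the terminal object.*

*Proof.* A category of elements has a terminal object exactly when the presheaf is representable. Apply Theorem A. If $C$ is ordinary, so is $D=C_{/I}$. The map from the unit to the terminal object is then the split monomorphism $0:1\to G$. ∎

**Corollary 7.2.** *Let $C$ be an ordinary finitely complete category in which every subobject of the terminal object is terminal or strict initial. Then, up to equivalence, the cartesian structure is the only compact closed structure on the bicategory of spans in $C$.*

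*Proof.* If $I$ is terminal, the structure is cartesian by (P2). If $I$ is strict initial, then $D=C_{/I}$ is trivial, and hence so is $C=D_{/G}$. ∎

This applies to sets, to small categories, to sets with a group action, and to every pointed finitely complete ordinary category. It also applies to Stay's cospans of resistor networks. Indeed, if $\varnothing\to N$ is an epimorphism, the two inclusions $N\to N\sqcup N$ agree, so $N$ is empty.

**Corollary 7.3.** *For a set $X$, compact closed structures on the bicategory of spans in $\mathrm{Set}^X$ correspond to partitions of $X$ with an abelian group structure on each block.*

*Proof.* By Corollary 7.1, $D\simeq\mathrm{Set}^I$ for a subset $I\subset X$, and $G$ is a family $(G_i)_{i\in I}$ of abelian groups. An equivalence $\mathrm{Set}^X\simeq D_{/G}=\mathrm{Set}^{\coprod G_i}$ amounts to a bijection $X\cong\coprod G_i$. ∎
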